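\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sq}{\mathsf q}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Stable self-intersection of the relative dualizing sheaf\\ on $X_1(N)$ at arbitrary level}
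\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be any integer for which the modular curve $X_1(N)$ has positive genus. We determine the stable arithmetic self-intersection number of its relative dualizing sheaf, a quantity of order $N^2\log N$, up to an error $O_\eps(N^\eps)$. Each prime $p\mid N$ contributes an explicit rational multiple of $\log p$. This includes the primes of wild reduction and the prime $2$.
\end{abstract}

\section{Introduction}

Let $X$ be a curve of positive genus over $\Q$, and let $E$ be a number field over which it has semistable reduction. The Arakelov self-intersection number of the relative dualizing sheaf of the minimal regular model over $\mathcal O_E$, divided by $[E:\Q]$, does not depend on $E$. This invariant enters the arithmetic Noether formula and the effective forms of Bogomolov's conjecture. For $X=X_1(N)$ we denote it by $\overline\omega_N^2$, and we write $g_N$ for the genus.

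Following the work of Abbes, Michel and Ullmo on $X_0(N)$ \cite{AU,MU}, Mayer \cite{Ma} proved that
\begin{equation}\label{mayer}
\overline\omega_N^2=3g_N\log N+o(g_N\log N)
\end{equation}
for $N$ odd, squarefree and divisible by two coprime integers $\ge4$. Leading terms were later found for regular models of $X(N)$ \cite{GP} and of $X_0(N)$ with $(N,6)=1$ \cite{DM}. The most precise result known to us is due to Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite{JKSS}. They evaluate the self-intersection number of the minimal regular model of $X_0(N)$ over $\Z$, for $(N,6)=1$, with error $O(g^{3/4+\eps})$. For squarefree $N$ this is the stable number. They also determine the archimedean part of the Faltings height of $J_1(N)$.

At other levels the stable number is harder to reach, because it depends on the thicknesses of the nodes of the stable model. Its leading term is known for $X_0(p^r)$ with $r\le4$ \cite{BC,BCD}. Explicit stable models are available for small exponents \cite{MC,IT}. Weinstein's models \cite{We} allow any exponent, but require $p$ to be odd and do not give the thicknesses.

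\begin{para}\emph{Main results.} Put
\[
A_N=\frac{N^2}{24}\prod_{p\mid N}(1-p^{-2}).
\]
\end{para}

\begin{thm}\label{main}
For every $N$ with $g_N\ge1$ and every $\eps>0$,
\[
\overline\omega_N^2=A_N\Bigg(3\log N+48\zeta'(-1)-\sum_{p^n\|N}\Big(\frac{2(p-p^{1-n})}{p^2-1}+\beta(p^n)\Big)\log p\Bigg)-2g_N+O_\eps(N^\eps),
\]
where $\beta(p^n)$ is the rational number given in \ref{beta}.
\end{thm}

We have $\beta(p)=0$, $0\le\beta(p^n)\ll p^{-n}$ and $A_N=g_N+O(N^{1+\eps})$. Hence \eqref{mayer} holds without any hypothesis on $N$, and its remainder has maximal order $g_N\log\log N$:

\begin{cor}
For all $N$ with $g_N\ge1$ we have $\overline\omega_N^2/g_N=3\log N-2\sum_{p\mid N}\frac{\log p}{p}+O(1)$. For squarefree $N$,
\[
\overline\omega_N^2=A_N\Big(3\log N+48\zeta'(-1)-2\sum_{p\mid N}\frac{\log p}{p+1}\Big)-2g_N+O_\eps(N^\eps).
\]
\end{cor}

\begin{para}\label{beta}\emph{The local terms.} We define
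\[
\beta(p^n)=p^{-4n}\sum_{c\in\Z,\ c\le n}\mathcal N_c\,E_c .
\]
Here $\mathcal N_n=1$. For $c<n$ we put $\mathcal N_c=(p+1)p^{\lceil (n-c)/2\rceil-1}$ if $n$ is even, and $\mathcal N_c=2p^{\fl{(n-c)/2}}$ if $n$ is odd. With $\gamma_k=(p^{3k}-1)/(p^2+p+1)$, and with empty sums equal to zero,
\begin{align*}
E_{2j}&=\frac{p-1}{p+1}\sum_{k=1}^{j-1}p^{5(j-k)+1}(p\gamma_k-1)^2,\\
E_{2j-1}&=\Big(\frac{p^{n+j}-p^{j+1}}{p+1}\Big)^2&&(j\le1),\\
E_{2j-1}&=\Big(\frac{p^{n+j}-p^{3j-1}}{p+1}\Big)^2+p^4(p-1)^2\gamma_{j-1}^2+R_j&&(j\ge2).
\end{align*}
Let $Q_{j,r}=p^{r+3-(-1)^r}\gamma_{j-1-\lceil r/2\rceil}$. For odd $p$,
\begin{equation}\label{Rodd}
R_j=\frac{p-1}2\sum_{r=0}^{2j-4}p^{\fl{r/2}}(Q_{j,r}-p^{r+2})^2 .
\end{equation}
For $p=2$,
\begin{equation}\label{Rtwo}
R_j=\frac14\sum_{d=1}^2\sum_{r=0}^{2j-4}2^{\fl{r/2}}(Q_{j,r}-P_{r,d})^2+Z_1+Z_3+\dots+Z_{2j-3},
\end{equation}
where $P_{r,d}=2^{\fl{r/2}+1}$ for $r<4d$, $P_{r,d}=2^{r-2d+2}$ for $r\ge4d$, and
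\[
Z_1=\tfrac23,\quad Z_3=144,\quad Z_5=\tfrac{13504}3,\quad Z_7=164352,\quad Z_m=73\cdot2^{(5m-13)/2}\ \ (m\ge9).
\]
For example, $\beta(p^2)=\frac{p-1}{p^3(p+1)}$ and $\beta(8)=\frac{55}{1536}$.
\end{para}

\begin{para}\emph{Outline.} In section 2 we compare the dualizing sheaf with the Hodge bundle, whose self-intersection was computed by Bost and K\"uhn. At a finite place the difference is governed by the Dirichlet energy of a function $f$ on the Berkovich curve.

Section 3 treats the infinite place. It uses the comparison of canonical and hyperbolic Green's functions from \cite{AU,JK}, and a count of matrices in the manner of \cite{SX}.

In section 4 we express $f$ as an average over a lattice of quadratic polynomials. To do so we compute the different, in the sense of \cite{CTT}, of the Gross--Hopkins period map. The tool is the determinant pairing at infinite level \cite{We,BW}, used as the Serre--Tate pairing is used in \cite{Ka}. The relation of the tower to the Bruhat--Tits tree goes back to Fargues \cite{Fa}, and the role of the quadratic points is familiar from \cite{MC,We}.

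In section 5 we compute the energy and prove theorem \ref{main}. The appendix contains the additional argument needed for $p=2$.
\end{para}

\section{Background material}

We may assume throughout that $N$ is large.

\begin{para}\emph{Modular curves.} Let $X=X_1(N)$ and $\Gamma=\Gamma_1(N)$. All traces in $\Gamma$ are $\equiv2\bmod N$, so every element is unipotent or hyperbolic. The cuspidal divisor $\mathcal C$ has degree $c_N\ll N^{1+\eps}$. The Hodge bundle $\lambda$ satisfies $\lambda^{\otimes2}\cong\Omega^1_X(\mathcal C)$ and has degree
\begin{equation}\label{genus}
A_N=g_N-1+c_N/2 .
\end{equation}
We give $\lambda$ the integral structure pulled back from the $j$-line, and the Petersson metric, for which $\|d\tau\|=2\operatorname{Im}\tau$. All intersection numbers are divided by the degree of the ground field. The theorem of Bost and K\"uhn (see \cite{Ku}, and \cite{Bo} for intersection theory with metrics of finite energy) states that
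\begin{equation}\label{BK}
4\overline\lambda^2=A_N(48\zeta'(-1)-2).
\end{equation}
\end{para}

\begin{para}\label{models}\emph{Integral models.} We use the following facts from \cite[10.9.1, 12.9.4, 13.11.4]{KM}. The normalization in $X$ of the $j$-line over $\Z[\zeta_N]$ is smooth outside the supersingular points in characteristics dividing $N$. The cusps are disjoint sections, and the usual parameter $q_\fc$ at a cusp $\fc$ is a parameter along the whole section. If $N=p^nM$ with $p\nmid M$, the components above $p$ are Igusa curves of level at least $p^{n/2}$ over $X_1(M)$. We call them the ordinary components.

For large $N$ they have positive genus. So the stable model of $X$ is also the stable model of the pointed curve $(X,\mathcal C)$. On it we consider $\cL=\omega(\mathcal C)$ with the Petersson metric.
\end{para}

\begin{para}\emph{The function $f$.} Fix $p$, normalize the valuation by $v(p)=1$, and consider the Berkovich curve of $X$ over $\mathbb C_p$. A point $x$ of type 2 is a component of some semistable model. Let $f(x)$ be the valuation along this component of a local generator of $\lambda^{\otimes2}$, regarded as a section of the dualizing sheaf. The function $f$ extends to a piecewise linear function on paths.

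On a suitable model we have $\cL=2\lambda+V$ with $V$ vertical. The multiplicity function $f^{\rm st}$ of $V$ equals $f$ on the skeleton of $(X,\mathcal C)$ and is locally constant off it. The difference $f-f^{\rm st}$ is the distance to the skeleton. We write $\cE(\varphi)=\int(\varphi')^2$ for the Dirichlet energy of a function on a metric graph.

Suppose that an edge is the only end of a region on which a generator of $\lambda^{\otimes2}$ is a differential without zeros or poles. Let $g$ be the genus of this region, loops included. Closing the region with a disc, we see from the degree of the canonical divisor that
\begin{equation}\label{slope}
\text{the slope of $f$ into the region is }1-2g .
\end{equation}
Thus the edge lies in the skeleton exactly when $f$ decreases into the region.
\end{para}

\begin{prop}\label{global}
We have $\overline\cL^2=A_N(48\zeta'(-1)-2)+\sum_{p^n\|N}l_p\log p$, where
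\[
l_p=4A_N\Big(n-\frac{p-p^{1-n}}{p^2-1}\Big)-\cE(f^{\rm st}).
\]
\end{prop}
\begin{proof}
We have $V=0$ above $p\nmid N$. All places above $p\mid N$ contribute equally, since $(X,\mathcal C)$ is defined over $\Q$, and $V^2$ contributes $-\cE(f^{\rm st})\log p$. By \eqref{BK} it remains to compute $4\lambda\cdot V$.

Only the ordinary components matter. The degree of $\lambda$ on such a component is one twelfth of the sum of the widths of its cusps. At a cusp of width $k$ we have $dq/q=k\,dq_\fc/q_\fc$, so $f=v(k)$ on its component. Hence $\lambda\cdot V$ contributes $A_N\log p$ times the mean of $v(N/\gcd(c,N))$ over the primitive vectors $(a,c)$ modulo $N$. This mean is $n-\sum_{i=1}^np^{1-i}/(p+1)$.
\end{proof}

\section{Analytic part of $\overline\omega_N^2$}

Let $Y=\Gamma\backslash\mathbb H$, with hyperbolic measure $\mu$ of total mass $4\pi A_N$. For $\fc\in\PP^1(\Q)$ let $y_\fc$ be the height function on $\mathbb H$ with $|q_\fc|=e^{-2\pi y_\fc}$. Let $Y_0\subset Y$ be the complement of the cusp discs $y_\fc>1$. Put $y_0=N^{-1/2}$, and write $g_N\mu_{\rm can}=F\mu$.

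\begin{lem}\label{count}
\emph{(a)} The horoballs $y_\fc>y_0$ are disjoint, and $\sum_{y_\fc\le y_0}y_\fc^s\ll_s y_0^s$ for $s>1$.

\emph{(b)} The sum $S(\tau)=\sum e^{-(1+\eps)\dist(\tau,\gamma\tau)}$ over the hyperbolic $\gamma\in\Gamma$ satisfies $S\ll_\eps N^{-1}$ and $\int_YS\mu\ll_\eps N^\eps$.

\emph{(c)} We have $F\ll1$ and $\int_Y|F-\frac1{4\pi}|\mu\ll N^{1+\eps}$. On the cusp discs, $F\mu\ll|dq_\fc\wedge d\bar q_\fc|$.
\end{lem}
\begin{proof}
(a) Take two different parabolic points, and let $c$ be the lower left entry of the quotient of their scaling matrices. The product of their standard parabolic generators has trace $2-c^2$. Hence $c^2\ge N$ and $y_\fc y_{\fc'}\le1/N$. By comparing areas, only $O(e^R)$ of these disjoint horoballs meet a ball of radius $R$. This gives the bound.

(b) Fix $\tau$ and an integer $t$ with $|t|>2$. There are $O(T^{1+\eps})$ matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ of trace $t$ which move $\tau$ by at most $2\log T$. Indeed, we may take $\tau$ in the standard fundamental domain. Then $a,t\ll T$, and $bc=a(t-a)-1\ne0$. Only $O(T/N)$ traces occur in $\Gamma$, which gives the first bound.

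For the second, unfold to the standard fundamental domain. A matrix $\gamma$ is then counted at most as often as it fixes a primitive vector modulo $N$. Let $k$ be the largest divisor of $N$ with $\gamma\equiv1\bmod k$. If there is such a vector, there are at most $Nk$ of them, and $Nk$ divides $\det(\gamma-1)=2-t$. So each $k\mid N$ contributes $O(T^{2+\eps})$.

(c) If $r$ is the injectivity radius at $\tau\in Y_0$, the mean value inequality gives $F(\tau)\le\frac1{4\pi}\coth^2(r/2)$, as in \cite[Lemma 2.1]{JKSS}. Here $r\gg1$ and $e^{-r}\ll\max(1/N,\max_\fc y_\fc)$. The maximum principle gives the bound on the cusp discs. So the positive part of $F-\frac1{4\pi}$ has integral $O(N+c_N\log N)$. The whole function has integral $1-c_N/2$.
\end{proof}

Put $\Phi(s)=\log(\sinh(s)/s)$, and write the Arakelov metric as $\|d\tau\|_{\rm Ar}=2e^{\phi(\tau)}\operatorname{Im}\tau$.

\begin{prop}\label{metric}
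We have $\phi=\sum_{\fc\in\PP^1(\Q)}\Phi(2\pi y_\fc)+R$, where $\sup|R|\ll N^{-1+\eps}$ and $\int_YR\mu\ll N^\eps$.
\end{prop}
\begin{proof}
Let $K_t$ be the heat kernel of $Y$, and let $G=2\pi\int_0^\infty(K_t-\frac1{4\pi A_N})\,dt$. The corresponding kernel on $\mathbb H$ is $G_{\mathbb H}=\log|(\tau-\bar\tau')/(\tau-\tau')|$. Let $G^0$ be the part of $G_{\mathbb H}$ coming from times $t\le20\log N$. For $\tau,\tau'\in Y_0$ at distance at most $1$, Selberg's bound $3/16$ for the spectral gap gives
\[
G(\tau,\tau')=\sum_{\gamma\in\Gamma}G^0(\tau,\gamma\tau')+O(N^{-2}\log N).
\]
Comparison with the resolvent gives $G^0\ll N^{40\eps}e^{-(1+\eps)\dist}$ at distances $\ge1$. So the hyperbolic terms contribute $O(N^{40\eps}S(\tau))$. Moreover
\[
0\le G_{\mathbb H}-G^0\ll\min(G_{\mathbb H},N^{-5})\le N^{-2}G_{\mathbb H}^{3/5}.
\]
By lemma \ref{count}(a) we may therefore replace $G^0$ by $G_{\mathbb H}$ in the unipotent terms, at a cost of $O(N^{-2})$.

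Let $H(\tau)=\int G(\tau,\cdot)\mu_{\rm can}$. The canonical Green's function, normalized to have the singularity $\log|\tau-\tau'|$, satisfies (see \cite{Br})
\[
-g_{\rm can}(\tau,\tau')=G(\tau,\tau')-H(\tau)-H(\tau')+\textstyle\int H\mu_{\rm can}.
\]
Since $\Delta H\ll N^{-2}$ and $\int H\mu=0$, the spectral gap gives $\|H\|_2\ll N^{-1}$. Hence $\int H\mu_{\rm can}\ll N^{-2}$ and $\int_{Y_0}H\mu\ll c_N^{1/2}/N$. The local elliptic estimate gives $H\ll N^{-1}$ on $Y_0$.

Now $\log\|d\tau\|_{\rm Ar}=\lim_{\tau'\to\tau}(\log|\tau-\tau'|-g_{\rm can})$, and the nontrivial elements fixing $\fc$ contribute
\[
\sum_{k\ge1}\log(1+4y_\fc^2/k^2)=\Phi(2\pi y_\fc).
\]
With lemma \ref{count}(b), this proves both bounds on $Y_0$.

The same estimates show that $g_{\rm can}(q,q')-\log|(q-q')/(1-q\bar q')|\ll N^{-1+\eps}$ when $q,q'$ lie on the boundary of one cusp disc. This function is smooth on the bidisc, and its Laplacian in either variable is $O(N^{-2})$. By the maximum principle the bound holds on the whole bidisc. On the diagonal it gives $R\ll N^{-1+\eps}$. Finally, the cusp discs have total area $c_N$.
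\end{proof}

\begin{thm}\label{analytic}
We have $\overline\omega_N^2=\overline\cL^2+c_N+O_\eps(N^\eps)$.
\end{thm}
\begin{proof}
For large $L$ put $s=2\pi y_\fc$ near each cusp. Truncate the metric of $\cL$ there to $\|dq_\fc/q_\fc\|=2\min(s,L)$, and metrize $\mathcal O(\mathcal C)$ by $-\log\|1\|=(s-L)^+$. By \ref{models}, these bundles satisfy $\overline\cL_L\cdot\overline{\mathcal C}=-c_N\log2L$ and $\overline{\mathcal C}^2=-c_NL$. Their quotient is $\omega$ with a metric of self-intersection $\overline\cL^2+c_N(2\log2L-L)+o(1)$ as $L\to\infty$. Its curvature is $\mu/2\pi$ on the truncated surface $Y_L$, minus a uniform measure of mass $1-1/L$ on each boundary circle.

Let $\phi_\fc$ be the mean of $\phi$ on the circle at $\fc$. By the formula for a change of metric, $\overline\omega_N^2-\overline\cL^2$ is the limit of
\begin{equation}\label{limit}
c_N(2\log2L-L)-\frac1\pi\int_{Y_L}\phi\mu+2\Big(1-\frac1L\Big)\sum_{\fc\in\mathcal C}\phi_\fc-\frac1{2\pi}\int_{Y_L}|\nabla\phi|^2\mu .
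\end{equation}
In the last integral we replace $\phi$ by $\phi^*=\sum_\fc(\Phi(2\pi y_\fc)-\Phi(2\pi y_0))^+$, whose summands have disjoint supports. We have $\phi-\phi^*\ll N^{-1+\eps}$. By lemma \ref{count}(c), the Laplacians and boundary fluxes of $\phi$ and $\phi^*$ have total variation $O(N^{1+\eps})$. By Green's formula the replacement costs $O(N^{2\eps})$.

In the other terms we use proposition \ref{metric} and unfold. Since $c_Ny_0^3\ll1$, the limit of \eqref{limit} is, up to $O(N^{2\eps})$, equal to $c_N$ times the limit of
\begin{multline*}
2\log2L-L-2\int_0^L\frac{\Phi(s)}{s^2}ds+2\Big(1-\frac1L\Big)\Phi(L)-\int_0^L\Phi'(s)^2ds\\
=2\log(2\sinh L)-L-\int_0^L(\coth^2s-s^{-2})\,ds .
\end{multline*}
This tends to $1$.
\end{proof}

\section{The different of the period map}

In this section $p$ and $n\ge1$ are fixed. Let $a_1,a_2$ be the standard basis of $\Q_p^2$, and put
\[
G=\SL_2(\Q_p),\qquad K_0=\SL_2(\Z_p),\qquad K=\{g\in K_0: ga_1\equiv a_1\bmod p^n\}.
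\]

\begin{para}\emph{The Lubin--Tate tower.} We recall some facts from \cite{GH}, \cite[\S2]{We} and \cite[\S2]{BW}. Let $D$ be the disc $v(u)>0$, and let $\mathcal G_u$ be the universal $p$-typical deformation of height two over it. Its universal cover $\mathbb V=\varprojlim_p\mathcal G_u$ is a $\Q_p$-vector space independent of $u$. It has a coordinate $\sq$ with compatible $p$-power roots, and two linear forms
\[
L_0=\sum_{i\in\Z}p^{-i}\sq^{p^{2i}},\qquad L_1=\sum_{i\in\Z}p^{-i-1}\sq^{p^{2i+1}} .
\]
The quaternion algebra $\mathbb B=\Q_{p^2}\oplus\Q_{p^2}\Pi$ acts on $\mathbb V$. An element $c\in\Q_{p^2}$ sends $(L_0,L_1)$ to $(cL_0,\bar cL_1)$, and $\Pi$ sends it to $(pL_1,L_0)$.

The rational Tate module of $\mathcal G_u$ is the kernel of $\phi_0(u)L_0+\phi_1(u)L_1$, where $\phi_0,\phi_1$ are analytic on $D$ with Wronskian of absolute value $1$. The period map $w=\phi_1/\phi_0\colon D\to\PP^1$ is \'etale. On the disc $v(u)\ge\frac12$ we have $|\phi_0|=1$ and $|w|=|u|$, and $w$ is an isomorphism onto $v(w)\ge\frac12$.

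The Weil pairings extend to an alternating pairing on $\mathbb V$, with values in the $1$-units, such that $\langle jX,X'\rangle=\langle X,\bar jX'\rangle$ for $j\in\mathbb B$ and
\begin{equation}\label{pairing}
\log\langle X,X'\rangle=\text{unit}\cdot\big(L_0(X)L_1(X')-L_1(X)L_0(X')\big).
\end{equation}

Let $D_\infty$ be the inverse limit of the coverings of $D$ given by bases of $\mathcal G_u[p^m]$ with fixed Weil pairing. A point gives a linear map $x\colon\Q_p^2\to\mathbb V$ with $\langle x(a),x(a')\rangle=\psi(\det(a,a'))$, where $\psi$ is a fixed character of $\Q_p$ with kernel $\Z_p$. The pairs $(j,g)\in\mathbb B^\times\times\mathrm{GL}_2(\Q_p)$ with $\mathrm{Nrd}(j)\det g=1$ act by $x\mapsto jxg$. We call them symmetries. The fibres of $w$ on $D_\infty$ are the $G$-orbits.

Put $D_K=D_\infty/K$, and define $f$ on $D_K$ by means of the generator $du$. Put
\[
\eta(a)=L_1(x(a)),\qquad \eta_i=\eta(a_i),\qquad z=\eta_2/\eta_1 .
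\]
Then $L_0(x(a))=-w\eta(a)$. The functions used below are, on compact sets, uniform limits of analytic functions at finite level.

We shall assume $v(w)\ge\frac12$, and we put $\fh=\min(v(w),\frac p{p+1})$. By the symmetry $\Pi$, all arguments apply to $v(w)<\frac12$ after replacing $(w,L_1,\phi_0)$ by $(p/w,\,p^{-1/2}L_0,\,p^{-1/2}\phi_1)$.
\end{para}

\begin{para}\emph{Two depths.} Let $I$ be the segment of the Berkovich $w$-line formed by the discs $v(w)\ge r$ with $\frac1{p+1}\le r\le\frac p{p+1}$. Let $\cT$ be the Bruhat--Tits tree in the Berkovich $z$-line. For $x\in D_\infty$ put
\[
\sigma(x)=\dist(w(x),I),\qquad\rho(x)=\dist(z(x),\cT).
\]
Both are invariant under the symmetries. ``Below'' means further away from $I$ or $\cT$. Let $b=b(x)$ be the point of $\cT$ nearest to $z(x)$. It is the class of the norm $a\mapsto|\eta(a)|$.

Let $b_k$ be the disc $v(z)\ge-k$. The group $K$ fixes the segment $[b_0,b_n]$. We write $\approx$ for equality up to terms of smaller absolute value.
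\end{para}

\begin{lem}\label{basic}
\emph{(a)} If $a,a'$ is an orthogonal basis of determinant $1$ for the norm $b(x)$, then $v(\eta(a)\eta(a'))=\frac p{p-1}-\fh$.

\emph{(b)} We have $\sigma(x)=0$ if and only if $\rho(x)=0$.

\emph{(c)} Let $\sigma(x)>0$, and let $U$ be the component containing $x$ of the preimage of the closed disc below $w(x)$. The stabilizer of $U$ in $G$ is a pro-$p$ group, $x$ is the only boundary point of $U$, and $z(U)$ is the disc below $z(x)$.
\end{lem}
\begin{proof}
After translating by $G$ we may assume that $v(u)\ge\frac12$, and that $a_2$ generates the canonical subgroup if there is one. The Newton polygon of $[p]$ gives $v(\sq(x(a_1)))=\frac{p\fh}{p-1}$ and $v(\sq(x(a_2)))=\frac{p^2(1-\fh)}{p-1}$. The term $\sq^{1/p}$ therefore dominates in $L_1$, and
\begin{equation}\label{vals}
v(\eta_1)=\frac\fh{p-1},\qquad v(\eta_2)=\frac{p(1-\fh)}{p-1},\qquad \dist(b,b_0)=\frac{p-(p+1)\fh}{p-1}.
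\end{equation}
This proves (a).

For primitive $a$, the dominant terms of $L_0+wL_1=0$ give $\eta^{p^2}+w^p\eta^p+p^p\eta\approx0$, where $\eta=\eta(a)$. If $\fh<\frac p{p+1}$, this implies
\begin{equation}\label{zw}
z^{p-1}w^{p+1}\approx p^p .
\end{equation}
In all cases the equations for $\eta_1$ and $\eta_2$ show that the leading terms of $z$ and $w$ are algebraic over each other. This gives (b).

On $U$ the leading term of $w$ is constant. By connectedness, so is that of each $\eta(a)$. Thus $g-1$ has $b$-norm less than $1$ for every $g$ in the stabilizer, which is therefore pro-$p$. A cyclic \'etale covering of a closed disc which splits at the boundary point is trivial. Every proper closed subgroup of a pro-$p$ group lies in a normal subgroup of index $p$. So $U$ has a single boundary point, and $z$ maps $U$ onto the disc bounded by $z(x)$.
\end{proof}

A point of degree two over $\Q_p$ in the $z$-line will be called quadratic. Unramified quadratic points lie below vertices of $\cT$, and ramified ones lie below midpoints of edges.

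\begin{lem}\label{depth}
\emph{(a)} Suppose that $z(x)$ lies on the path from $\cT$ to an unramified quadratic point. Then $\sigma$ is a function of $\rho$, with $d\sigma/d\rho=1/p$ if $\fl{\sigma+\rho}$ is even and $d\sigma/d\rho=p$ if it is odd.

\emph{(b)} Suppose that $z(x)$ lies in the same component of the complement of $\cT$ as a ramified quadratic point. Let $U$ be as in lemma \ref{basic}, and let $y\in U$ be a classical point. Then $Z=z/z(y)-1$ and $W=w/w(y)-1$ have the same supremum norm on $U$, that is, $\rho=\sigma$. If $p=2$, then $\|Z-W\|<\|W\|$.

These statements hold over any complete algebraically closed extension of $\mathbb C_p$.
\end{lem}
\begin{proof}
Suppose that $X\colon U\to\mathbb V$ has a zero, and let $\epsilon=\min_Uv(\sq(X))$. Then $v(\sq(X))$ takes all values $\ge\epsilon$, so
\begin{equation}\label{sup}
\min_Uv(L_0X)=\min_i(p^{2i}\epsilon-i),\qquad\min_Uv(L_1X)=\min_i(p^{2i+1}\epsilon-i-1).
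\end{equation}

(a) Choose $y\in U$ such that $z_0=z(y)$ is the quadratic point. Then $y(a_2)-z_0y(a_1)$ lies in $\ker L_0$, which is a line over $\Q_{p^2}$. Likewise $y(a_2)-\bar z_0y(a_1)$ lies in $\ker L_1=\Pi\ker L_0$. So $y(a_1)\in\mathbb B\ker L_0$, and by a symmetry we may assume $u(y)=0$.

Then $y(a_2)=cy(a_1)$ with $\Z_p[c]=\Z_{p^2}$. The map $X=x(a_2)-cx(a_1)$ satisfies $L_0X=-w\eta_1(z-c)$ and $L_1X=\eta_1(z-\bar c)$. The two minima in \eqref{sup} are thus $\frac{p^2}{p^2-1}+\sigma$ and $\frac p{p^2-1}+\rho$. Their breaks occur at $\epsilon=p^{m+2}/(p^2-1)$, where $\sigma+\rho=m$. Comparing slopes gives (a).

(b) We normalize as in \eqref{vals}, so that $v(z)=v(w)=\frac12$. The reduction of $z^2/p$ lies in $\mathbb F_p^\times$. By \eqref{zw} there is a root of unity $c\in\Z_{p^2}$ with $wz\approx-pc$ and $z\approx-\bar cw$. For $X=x(a_2)-c\Pi x(a_1)$ we have $L_0X=-\eta_1(wz+pc)$ and $L_1X=\eta_1(z+\bar cw)$.

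Put $H=\eta_1/\eta_1(y)-1$ and $\mathsf m=\max(\|H\|,\|Z\|,\|W\|)<1$. Apply $(L_0,p^{1/2}L_1)$ to the maps $x(a_1)-y(a_1)$ and $X-X(y)$. Up to scaling and units, the results are
\[
(H+W,\ H)\qquad\text{and}\qquad(Z+W,\ Z-W),
\]
with errors at most $\theta\mathsf m$, where $\theta<1$ is locally uniform in $\sigma$.

Now vary $U$ around $y$. By \eqref{sup}, the two entries of either exact pair can have equal norms only if this norm lies in a countable set. The norm of a nonzero function vanishing at $y$ is strictly monotone in $\sigma$. So, for all but countably many $\sigma$, the first pair gives $\mathsf m=\max(\|Z\|,\|W\|)$, and the second then gives $\|Z\|=\|W\|$. If $p=2$, the second pair even gives $\|Z-W\|\le\max(\theta,|2|)\mathsf m$. The remaining $\sigma$ follow by continuity.
\end{proof}

We call $x$ \emph{wild} if $p=2$ and the hypothesis of (b) holds.

\begin{para}\label{generic}\emph{Generic discs.} Let $x\in D_\infty$ lie over a point of type 2. Extend scalars to a complete algebraically closed field containing the completed residue field of $x$, and let $y$ be the tautological point. At every finite level, $y$ lies in an open residue disc of the component $x$, and all points of this disc map to $x$. A function defined over $\mathbb C_p$ therefore has constant absolute value, hence constant leading term, on these discs.

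For $t>\sigma$ let $B_t$ be the closed disc around $w(y)$ at distance $t$ from $I$. Let $U_t\ni y$ be the component of its preimage, which is a closed disc at every finite level. Its stabilizer is the compact group $G_t=\{g\in G:yg\in U_t\}$. At level $K$ its degree over $B_t$ is $\deg_t=[G_t:G_t\cap K]$.

Let $s$ be a coordinate identifying the residue disc at level $K$ with the open unit disc. The Newton polygon of $w-w(y)$ shows that $U_t$ has radius of valuation $\int_\sigma^tdt'/\deg_{t'}$ in this coordinate, and that
\begin{equation}\label{different}
v(dw/ds)=\fh+\sigma+\int_\sigma^\infty\Big(1-\frac1{\deg_t}\Big)dt .
\end{equation}

For a tensor $h=\sum a\otimes a'\in\Q_p^2\otimes\Q_p^2$ put
\[
\chi_h(g)=\psi\Big(\sum\det(ga-a,a')\Big),\qquad F_h(x')=\prod\frac{\langle x'(a),y(a')\rangle}{\langle y(a),y(a')\rangle}.
\]
Then $F_h(yg)=\chi_h(g)$.
\end{para}

\begin{lem}\label{kummer}
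\emph{(a)} If $v(\log F_h)>\frac1{p-1}$ on $U_t$, then $v(F_h-1)>\frac1{p-1}$ on $U_t$, and $\chi_h=1$ on $G_t$.

\emph{(b)} Suppose that the hypothesis of \emph{(a)} fails on $U_t$, but holds on the part of $U_t$ over some smaller disc $B_{t'}$. Suppose that on the rest of $U_t$ the function $|\log F_h|$ is a constant multiple of $|w-w(y)|^k$, with $k\ge1$. Then $\chi_h$ has mean zero on $G_t$.
\end{lem}
\begin{proof}
The $1$-units with $v(\log)>\frac1{p-1}$ form a disjoint union of open discs, one around each root of unity. This gives (a).

For (b), approximate $F_h$ closely by a function $F'$ at finite level. The zeros of $\log F'$ lie over $B_{t'}$. The preimage of $B_{t'}$ is a union of discs, and on each of them $F'$ stays near a single root of unity. Comparing slopes just outside such a disc, we see that $\log F'$ has $k$ times as many zeros in it as $w-w(y)$.

The zeros of $w-w(y)$ are simple and form the image of $yG_t$. So the measure of $\{g\in G_t:\chi_h(g)=\zeta\}$ is proportional to the number of solutions of $F'=\zeta$. This number is the same for all $\zeta$ in the disc $F'(U_t)$. That disc is a group containing $\mu_p$, so the mean vanishes.
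\end{proof}

\begin{para}\label{lattice}\emph{Quadratic polynomials.} We identify $a_1,a_2$ with the polynomials $1,z$. Multiplication sends a tensor $h$ to a polynomial $\ell_h$ of degree at most $2$. If $b=b(x)$ is the disc $v(z-z_0)\ge r$, put
\[
v_b(\ell)=v(\ell(b))-r,\qquad T_\ell(b)=-1-v_b(\ell),\qquad T_\ell(x)=T_\ell(b)-\nu_\ell(x).
\]
Here $\nu_\ell(x)=v(\ell(z(x)))-v(\ell(b))$. It is the sum, over the roots of $\ell$, of the length that the path from $b$ to the root has in common with the path from $b$ to $z(x)$.

The tensor product norm, normalized by $v_b(a\otimes a')=v_b(aa')$, satisfies $v_b(h)\le v_b(\ell_h)$. We call $h$ \emph{reduced} if equality holds. By \eqref{pairing},
\begin{equation}\label{logF}
\log F_h=\text{unit}\cdot(w-w(y))\,\eta_1\,\eta_1(y)\big[\ell_h(z(y))+(z-z(y))h'\big]
\end{equation}
with a constant $h'$ satisfying $v(h')\ge v_b(h)$. By lemma \ref{basic}(a), the first term in the bracket contributes a function whose minimal valuation on $U_t$ is
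\begin{equation}\label{first}
\tfrac1{p-1}+t-T_{\ell_h}(x).
\end{equation}

Let
\[
\Lambda=\Z_pz^2+p^{-n}\Z_pz+p^{-n}\Z_p .
\]
We write $\mathbf P$ and $\mathbf E$ for probability and expectation with respect to the Haar measure on $\Lambda$. Suppose that $b$ has distance $i$ from $[b_0,b_n]$, and that its nearest point there is $b_k$. Put
\[
k'=\min(k,n-k),\qquad e=e(b)=k'-i=\tfrac n2-\dist(b,b_{n/2}).
\]
\end{para}

\begin{lem}\label{basis}
There are pure tensors $h_1,h_2,h_3$ whose polynomials form an orthogonal basis of $\Lambda$ for $v_b$, with valuations $-(n+i)$, $-(n-k')$, $-e$. An element $g\in G$ lies in $K$ if and only if $\chi_{h_1}(g)=\chi_{h_2}(g)=\chi_{h_3}(g)=1$.
\end{lem}
\begin{proof}
The Atkin--Lehner matrix preserves $K$ and $\Lambda$ and reverses the segment, so let $k\le n/2$. If $i>0$, we may take $z_0\in\Q_p$ with $v(z_0)=-k$, after a translation in $K$ when $k=0$. If $i=0$, take $z_0=0$. With $a=a_2-z_0a_1$, put
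\[
h_1=p^{-n}a_1\otimes a_2,\qquad h_2=p^{k-n}a_1\otimes a,\qquad h_3=a\otimes a,
\]
except that $h_2=p^{-n}a_1\otimes a_1$ if $i=0$. The three leading terms at $b$ have different degrees in $z-z_0$, and the valuations are as stated.

The first two conditions on $g$ say that $ga_1\equiv a_1\bmod p^n$. Granting this,
\[
\det(ga,a)=g_{12}+z_0(g_{22}-g_{11})-z_0^2g_{21}\equiv g_{12}(1+z_0g_{21}/g_{11})\bmod\Z_p .
\]
So the third condition says that $g_{12}\in\Z_p$.
\end{proof}

\begin{prop}\label{formula}
If $x$ is not wild, then $1/\deg_t=\mathbf P(T_\ell(x)<t)$ and
\[
f(x)=\kappa(b)+\mathbf E\max\big(\sigma(x),T_\ell(x)\big).
\]
Here $\kappa$ is linear on the edges of $\cT$, and $\kappa=\frac p{p-1}-r-\frac{2p^{1-r}}{p^2-1}$ at a vertex at distance $r$ from $b_0$.
\end{prop}
\begin{proof}
Let $h$ be reduced and $\ell=\ell_h$. As $x$ is not wild, at most one root $\alpha$ of $\ell$ contributes to $\nu_\ell(x)$. By \ref{generic} we have $|z-z(y)|<|z(y)-\alpha|$ on $U_t$, and $|z-z(y)|$ is smaller than the radius of $b$. So the bracket in \eqref{logF} has constant absolute value. By \eqref{first} and lemma \ref{kummer}, the mean of $\chi_h$ on $G_t$ is $1$ if $T_\ell(x)<t$, and $0$ otherwise.

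All tensors in $\sum\Z_ph_i$ are reduced. Averaging over them and using lemma \ref{basis} gives the formula for $\deg_t$. By \eqref{different} and lemma \ref{basic}(a),
\[
f(x)=v(dw/ds)+2v(\phi_0)=\mathbf E\max(\sigma,T_\ell(x))+\tfrac p{p-1}-v(\xi(a)\xi(a')),
\]
where $\xi=\eta/\phi_0$ and $a,a'$ is an orthogonal basis of determinant $1$.

The function $\xi(a_1)$ has no zeros or poles on $D_\infty$. Approximate it at finite level and take the norm to a closed disc in $D$. This shows that the mean of $v(\xi(a))$ over primitive $a$ is constant on $D$. By \eqref{vals} it equals $\frac p{p^2-1}$. If $r=\dist(b,b_0)$, this mean exceeds the minimum over primitive $a$ by $\int_0^rp^{-\fl s}\,ds/(p+1)$. Finally, $v(\xi(a)\xi(a'))$ is twice that minimum plus $r$. This gives $\kappa$.
\end{proof}

\section{Geometric part of $\overline\omega_N^2$ and main theorem}

We first transfer the energy to the $z$-line. Put $\delta=[K_0:K]/(p-1)$.

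\begin{lem}\label{degree}
Let $\Sigma\supset\cT$ be a locally finite $K$-invariant tree. Let $\varphi$ be a $K$-invariant piecewise linear function on it, extended by retraction. Then $\varphi\circ z$ has energy $\delta\cE(\varphi)$ on $D_K$, and fluxes are multiplied by $\delta$ as well. The graph $z^{-1}(\cT)\subset D_K$ lies in the skeleton.
\end{lem}
\begin{proof}
The part of $D_\infty$ retracting to a finite subtree is compact. On it we can approximate $z$ by a function at some level $K'\subset K$ without changing the retraction to $\Sigma$. Over the interior of the subtree this function is a finite morphism. So it multiplies energies and fluxes by its degree.

To find the degree, use $\varphi=\min(\dist(b,b_0),\frac12)$. Its energy is $\frac{p+1}2$ on $\cT$ and, by \eqref{vals}, $\frac{p+1}{2(p-1)}$ on $D$. So the degree is $[K_0:K']/(p-1)$. Descending to $D_K$ divides it by $[K:K']$.

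All directions lift under a finite morphism, and the stabilizer in $K$ of a point of $\cT$ fixes one of its directions. Thus $z^{-1}(\cT)$ is a locally finite graph without end points, and so it lies in the skeleton.
\end{proof}

\begin{para}\label{tree}\emph{The energy on $\cT$.} At a vertex, lemma \ref{basis} and proposition \ref{formula} give
\[
f=\kappa+\sum_{t=1}^{n+i}\Big(1-p^{-(n+i-t)-(n-k'-t)^+-(e-t)^+}\Big).
\]
Summing the geometric series, we obtain $f=f^\circ-\vartheta$, where
\[
f^\circ=n-k+\frac{p^{1-i}(p^{k-n}-p^{-k})}{p^2-1},\qquad
p^{2n}\vartheta=\begin{cases}\dfrac{p^{n+1+e}-p^{e+2}}{p^2-1}&(e\le0),\\[2ex]
\dfrac{p^{n+1+e}-p^{3e+2}}{p^2-1}+\dfrac{p^{3e+3}-p^3}{p^3-1}&(e\ge0).\end{cases}
\]
We extend $f^\circ$ linearly to the edges. It is a sum of $n$ harmonic functions. The $j$-th of them has boundary values $1$ and $0$ on the two sides of the edge $[b_{j-1},b_j]$, and its energy pairing with the $j'$-th is $\frac{p-1}{p+1}p^{-|j-j'|}$. Hence
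\begin{equation}\label{harm}
\cE(f^\circ)=n-\frac{2(p-p^{1-n})}{p^2-1}.
\end{equation}
At distance $r$ from the segment, both $\vartheta$ and the slope of $f^\circ$ are $O(p^{-r})$. So Green's formula gives $\cE(f)=\cE(f^\circ)+\cE(\vartheta)$ on $\cT$.

Consider an edge whose midpoint has $e=j-\frac12$. Across it, $p^{2n}\vartheta$ changes by $(p^{n+j}-p^{j+1})/(p+1)$ if $j\le1$, and by $(p^{n+j}-p^{3j-1})/(p+1)$ if $j\ge1$.

Along the edge, the valuation $-e$ in lemma \ref{basis} and one of the other two move in opposite directions with unit speed. The third is a constant integer. So $f$ is linear on each half of the edge. At the midpoint its slope jumps by twice the probability that the two moving coordinates tie for a positive maximum in $T_\ell$. This probability is zero for $j\le1$. For $j\ge2$ it equals
\[
(1-p^{-1})^2\sum_{r=0}^{j-2}p^{3j-2-2n-3r}=p^{2-2n}(p-1)\gamma_{j-1}.
\]
The energy of $p^{2n}\vartheta$ on the edge is therefore $E_{2j-1}$ for $j\le1$, and $E_{2j-1}-R_j$ for $j\ge2$.
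\end{para}

\begin{para}\emph{The branches off $\cT$.} Along a descending path of points which are not wild, proposition \ref{formula} gives
\begin{equation}\label{df}
df=P\,d\sigma-Q\,d\rho .
\end{equation}
Here $P=\mathbf P(T_\ell(x)<\sigma)$, and $Q$ is the probability that $T_\ell(x)>\sigma$ and $\ell$ has a root below $z(x)$. If $Q=0$, then $f$ increases, and by \eqref{slope} the path has left the skeleton. If $Q>0$, then $z(x)$ lies on the path to a quadratic point. We shall see that $f$ is then a decreasing function of $\rho$, so the path lies in the skeleton and lemma \ref{degree} applies.

The lattice $\Lambda$ contains all $\ell$ with $v_b(\ell)\ge-e$. Its other elements have the same leading term at $b$ as a polynomial in $\Q_p\ell_{h_1}+\Q_p\ell_{h_2}$. Such polynomials have rational roots, so these elements have no root below $b$ off $\cT$. If $Q>0$, then $\sigma+\rho<e-1$, and $T_\ell(x)<\sigma$ also implies $v_b(\ell)\ge-e$.

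Thus $p^{2n}P$ and $p^{2n}Q$ are volumes of subsets of $\{v_b\ge-e\}$, for the measure giving volume $1$ to the unit ball at a vertex. To compute them, write $\ell=\alpha\ell_0+\ell'$, where $\ell_0$ is a fixed polynomial with a root below $z(x)$ and $\ell'$ is linear. Then
\begin{equation}\label{split}
T_\ell(x)=\max\big(T_{\alpha\ell_0}(b)-\nu_{\ell_0}(x),\ T_{\ell'}(b)\big).
\end{equation}
\end{para}

\begin{para}\label{unram}\emph{Unramified branches.} Let $b$ be a vertex with $e=j$. Put $m=\fl{\sigma+\rho}$ and $r=\fl{m/2}=\fl\sigma=\fl\rho$. We have $Q>0$ exactly for $m\le j-2$. There are $(p^2-p)p^{2r}$ branches at this depth. By \eqref{split},
\[
p^{2n}P=p^{m+2r+3},\qquad p^{2n}Q=\sum_{t=m+2}^j(p-1)p^{3t-2r-3}=p^{3m-2r+3}\gamma_{j-m-1}.
\]
We now use lemma \ref{depth}(a). For even $m$, the slope $p^{2n}df/d\rho$ is $p^{2m+2}(1-p\gamma_{j-m-1})$ on an interval of length $\frac p{p+1}$. For odd $m$, it is $p^{2m+3}(1-p\gamma_{j-m-1})$ on an interval of length $\frac1{p+1}$. In both cases the energy of $p^{2n}f$ is $\frac{p-1}{p+1}p^{5m+6}(p\gamma_{j-m-1}-1)^2$. The sum over $m$ is $E_{2j}$.
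\end{para}

\begin{para}\label{ram}\emph{Ramified branches.} Let $b$ be a midpoint with $e=j-\frac12$, and put $\nu=\nu_{\ell_0}(x)$. The values of $v_b(\alpha\ell_0)$ lie in $\frac12+\Z$, and those of $v_b(\ell')$ lie in $\frac12\Z$. For such values $-t_0$ and $-t_1$, the set where $v_b(\alpha\ell_0)\ge-t_0$ and $v_b(\ell')\ge-t_1$ has volume $p^{t_0+2t_1-1/2}$. For generic $\sigma,\nu$ and odd $m$ it follows that
\begin{align}
\operatorname{vol}\{T_{\alpha\ell_0}(b)<2\sigma,\ T_{\ell'}(b)<\sigma\}&=p^{\fl{4\sigma}+2},\label{volP}\\
\operatorname{vol}\{T_\ell(b)=m/2,\ \ell\text{ has a root below }z(x)\}&=(p-1)p^{(3m+1)/2-\fl{2\nu}}.\label{volQ}
\end{align}
The sum of \eqref{volQ} over odd $m$ with $4\nu<m\le2j-3$ is $Q_{j,\fl{4\nu}}$.

Now let $p$ be odd. Then $\nu=\rho=\sigma$ by lemma \ref{depth}(b). With $r=\fl{4\sigma}$ there are $2(p-1)p^{\fl{r/2}}$ branches, and $Q>0$ exactly for $r\le2j-4$. In that range $p^{2n}df/d\rho=p^{r+2}-Q_{j,r}<0$. So the energy of $p^{2n}f$ is the number $R_j$ of \eqref{Rodd}.

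For $p=2$ we show in the appendix that the corresponding contribution is \eqref{Rtwo}.
\end{para}

\begin{prop}\label{local}
Let $N=p^nM$ with $p\nmid M$. Then
\[
l_p=A_N\Big(3n-\frac{2(p-p^{1-n})}{p^2-1}-\beta(p^n)\Big),
\]
unless $N$ is a power of $2$ or $3$. In that case the equality holds up to $O(1)$.
\end{prop}
\begin{proof}
There are $\mathcal N_c$ points of $\cT$ with $e=c/2$. By \ref{degree}--\ref{ram}, the energy of $f^{\rm st}$ on $D_K$ is $\delta(\cE(f^\circ)+\beta(p^n))$. If $M\ge5$, the supersingular locus of $X$ consists of $(p-1)A_M$ copies of $D_K$, and $f^{\rm st}$ has slope zero elsewhere. Since $A_N=[K_0:K]A_M$, the claim follows from \eqref{harm} and proposition \ref{global}.

Let $M\le4$. Choose a prime $q\ge5$ not dividing $N$, and consider $\pi\colon X'=X_1(Nq)\to X$. We mark objects on $X'$ with a prime. Above $p$ we have $\cL'=\pi^*\cL+W$ with $W$ vertical. We omit the factor $\log p$ from local intersection numbers. Since $W^2\le0$,
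\[
2W\cdot\cL'\le l_p'-\deg(\pi)\,l_p\le2W\cdot\pi^*\cL .
\]
Let $\mathfrak d=f'-f\circ\pi\ge0$ be the different of $\pi$. Recall that $f^{\rm st}\le f$, with equality on the skeleton. So $W\ge\mathfrak d$ on the stable components of $X'$, and $W\le\mathfrak d$ above those of $X$. On ordinary components $\mathfrak d=0$. Hence
\begin{equation}\label{defect}
0\le l_p'/\deg\pi-l_p\le2\,d_{\rm ss}\sup\mathfrak d,
\end{equation}
where $d_{\rm ss}$ is the degree of $\cL$ on the supersingular components and the supremum is over the supersingular locus.

On that locus, $\pi$ is the quotient of $D_K$ by the automorphism group of a supersingular curve with a point of order $M$. So $\mathfrak d=0$ unless this group has an element $j$ of order $p$. In that case $p\le3$ and $\deg(j-1)$ is a power of $p$, which forces $M=1$.

It remains to treat $N=p^n$ with $p\le3$. For $D_K$ itself, the degree of $\cL$ is the total outward flux of $f^{\rm st}$, which is $O(p^{3n/2})$ by \ref{degree} and \ref{tree}. This degree is twice the genus of $D_K$, minus $2$, plus the number of ends. It therefore does not increase in a quotient, and $d_{\rm ss}\ll p^{3n/2}$.

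In the notation of \ref{generic}, $\mathfrak d(x)=\sum_jv(s(jy)-s(y))$, summed over the automorphisms $j\ne1$ which preserve the generic disc. Suppose that $jy=y'g$ with $y'\in U_t$, $g\in K$ and $t>2$. Then $g$ preserves the norm $b$. Take an orthogonal basis $a,a'$ with determinant of valuation $-3$. The tensors $ga\otimes a'$ and $ga'\otimes a$ are pure and have $T_\ell(x)=2$, so lemma \ref{kummer}(a) applies to them. Together with
\[
\langle jy(a),y(a')\rangle\langle y(a),jy(a')\rangle=\psi(\tr(j)\det(a,a'))
\]
it gives $\tr j\equiv\tr g\equiv2\bmod p^3$. This is impossible, as $-2\le\tr j\le1$.

So each of the at most $23$ terms of $\mathfrak d(x)$ is bounded by the integral of $1/\deg_t$ over $\sigma<t\le2$. For such $t$ we average as in proposition \ref{formula} over the pure tensors in $\Z_ph_1+\Z_ph_2$, which is valid at wild points too. This gives $\deg_t\gg p^{2n+i-k'}\ge p^{3n/2}$. Thus \eqref{defect} is $O(1)$.
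\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Combine theorem \ref{analytic} with propositions \ref{global} and \ref{local}. By \eqref{genus} we have $c_N-2A_N=2-2g_N$.
\end{proof}

\section{Appendix: the prime $2$}

Let $p=2$, and let $b$ be a midpoint with $e=j-\frac12$. We compute the energy at the wild points below $b$, where $\sigma=\rho$.

\begin{para}\emph{The tree of roots.} Change the basis so that $b$ is the disc $v(z)\ge\frac12$. The polynomials with a root below $b$ are the multiples of Eisenstein polynomials. The paths to their two roots separate at depth $d/2$, where $d=1$ or $d=2$, and each case occurs for half of them.

Let $\mathcal R$ be the union of these paths. On the path to a root of $\ell_0$ we have
\begin{equation}\label{nu}
\nu=\nu_{\ell_0}=\sigma+\min(\sigma,d/2).
\end{equation}
With $\sn=d\nu/d\sigma$, each value of $d$ accounts for $2^{\fl{2\nu}}/\sn$ branches of $\mathcal R$. We extend $\nu$ by retraction to $\mathcal R$. By \eqref{split}, every $\nu_\ell(x)$ equals $\nu(x)$ or lies in $\frac12\Z$. Put
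\[
T^*_\ell=\max\big(T_\ell(x),\tfrac12T_\ell(b)\big),\qquad P_t=\mathbf P(T_\ell^*<t).
\]
\end{para}

\begin{lem}\label{wild}
Let $h$ be reduced and $\ell=\ell_h$. If $T^*_\ell<t$, then $\chi_h=1$ on $G_t$. Otherwise $\chi_h$ has mean zero on $G_t$, except possibly when $\nu(x)=m/4$ with $m$ odd, $T_\ell(b)=m/2$ and $t\le m/4$.
\end{lem}
\begin{proof}
The second term in \eqref{logF} has valuation at least $1+2t-T_\ell(b)$ on $U_t$. If $\ell$ has roots below $b$, this bound is attained, because the coefficient of $a_2\otimes a_2$ then has maximal norm in $h$. Together with \eqref{first}, the bound proves the first claim.

Next let $t=T^*_\ell$. If $T_\ell(x)>\frac12T_\ell(b)$, the first term dominates, and lemma \ref{kummer}(b) applies with $k=1$. If $T_\ell(x)<\frac12T_\ell(b)$, then by lemma \ref{depth}(b) the function $\log F_h$ is a multiple of $(w-w(y))^2$ up to a function of smaller norm. Then lemma \ref{kummer}(b) applies with $k=2$ and $t'$ close to $t$. Equality $T_\ell(x)=\frac12T_\ell(b)$ requires $\nu(x)=T^*_\ell=m/4$ and $T_\ell(b)=m/2$ with $m$ odd.

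Finally let $t<T^*_\ell$. For $g\in G_t$ the tensor $gh=\sum ga\otimes a'$ is reduced, has the same $v_b$ as $h$, and satisfies $\chi_h(g'g)=\chi_h(g)\chi_{gh}(g')$. Let $t(g)$ be the value of $T^*$ for $gh$. Since $\chi_h$ is not constant on $G_t$, the first claim gives $t(g)\ge t$. By the previous step $\chi_h$ has mean zero on $G_{t(g)}\,g$. These open cosets cover $G_t$, and any two of them are nested or disjoint.
\end{proof}

\begin{para}\label{rootpart}\emph{The contribution of $\mathcal R$.} When $4\nu(x)$ is not an odd integer, lemma \ref{wild} shows that proposition \ref{formula} holds with $T^*_\ell$ in place of $T_\ell(x)$. On $\mathcal R$, for $4\nu<2j-3$, formulas \eqref{volP} and \eqref{volQ} give
\[
2^{2n}\,df/d\sigma=2^{\fl{4\sigma}+2}-\sn\,Q_{j,\fl{4\nu}}<0 .
\]
Further down $\mathcal R$, the function $f$ increases. Summing over the branches gives the double sum in \eqref{Rtwo}.

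On a path leaving $\mathcal R$, the function $f$ also increases, unless the path leaves at a point $x_0$ with $\nu=m/4$ and $m\le2j-3$ odd. It remains to study the branches of the skeleton which leave $\mathcal R$ at such a point. We call them \emph{special}.
\end{para}

\begin{para}\emph{Monodromy below $x_0$.} The tensors $a_1\otimes a_2$, $a_2\otimes a_2$, $a_1\otimes a_1$ span a space of reduced tensors. They correspond to the coordinates $(g_{11}-1,g_{12},-g_{21})$ on $G$. Let $H_t$ be the set of $g$ whose coordinates lie in the dual of the lattice $\{T^*_\ell<t\}$. By lemma \ref{wild} and Fourier inversion, $G_t=H_t$ whenever no exception occurs.

For $t\le(m+1)/4$ this lattice is the same at all points below $x_0$. So $H_t$ is a group independent of the point, and by \eqref{volP}
\[
[H_t:H_{t'}]=2^{\#(\frac14\Z\,\cap\,[t,t'))}\qquad(t<t'\le(m+1)/4).
\]
Put $J=H_{m/4}$ and $J'=H_{(m+1)/4}$. Every $g\in K$ satisfies $\|g-1\|_b\le2^{-e}$, since this holds at $b_{n/2}$. Hence $K\subset J'$.

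At every point below $x_0$, lemma \ref{wild} gives $G_{(m+1)/4}=J'$, and $G_tJ=H_t$ for $\sigma<t\le m/4$. So for $\sigma<m/4$ there is a number $T=T(x)\in[\sigma,m/4]$ such that $G_t=H_t$ for $t\le T$, while $[H_t:G_t]=2$ for $T<t\le m/4$. On a special branch, therefore,
\[
f=\text{const}+\sigma+\int_\sigma^\infty(1-P_t)\,dt-\int_T^{m/4}P_t\,dt .
\]
Where $T>\sigma$, length in $D_K$ is $P_\sigma\,d\sigma$. By \eqref{slope}, the genus $g$ below an edge satisfies
\begin{equation}\label{g}
2g=-\frac{dT}{d\sigma}\,[H_\sigma:H_T].
\end{equation}
Where $T=\sigma$ along an edge, $f$ increases and $g=0$. We need two more facts.

(i) \emph{A point with $T>\sigma$ has genus zero.} Its inertia group contains $J$, so it has the same genus as its image in $D_\infty/J$. The degrees $[G_t:G_t\cap J]=[H_t:J]$ do not depend on the point, below $x_0$ and slightly above it. By \eqref{different} and \eqref{slope}, this part of $D_\infty/J$ is a disc. In particular a special path can be continued for as long as $T>\sigma$.

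(ii) \emph{When a special path passes a depth in $\frac14+\frac12\Z$, the genus $g$ is divided by at least $2$. At a depth in $\frac12\Z$ it is divided by at least $4$.} At such depths the degree over the $w$-line is halved. So every descending direction there has two preimages, and they have equal genus by \eqref{g}. At depth $k/2$ there is moreover a root of unity $c\in\Z_{p^2}$ such that $1+c\Pi^k$ moves $w$ by a relative amount of valuation exactly $k/2$. This element fixes $w(x)$ and moves every descending direction. Symmetries preserve the indices $[G_t:G_{t'}]$, and hence $T$.

By (i), the genus arriving at $x_0$ is the sum of the genera leaving it. The terms \eqref{volQ} of level greater than $m$ continue along $\mathcal R$. The term of level $m$ equals $2^{m+1}=2^{2n}P_{m/4}$, and it passes to the special branches. This gives their initial depth $\sigma_0$ and their total genus $g_0$ at $x_0$:
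\[
\begin{array}{c|cccccc}
(m,d)&(1,*)&(3,*)&(\ge5,1)&(5,2)&(7,2)&(\ge9,2)\\\hline
\sigma_0&1/8&3/8&(m-2)/4&5/8&7/8&(m-4)/4\\
g_0&1&2&2&4&8&8
\end{array}
\]
\end{para}

\begin{lem}\label{special}
Along every special path, $T=\frac m2-\sigma-\min(\sigma,\frac d2)$ until $T=\sigma$.
\end{lem}
\begin{proof}
We start from $T=m/4$ and use \eqref{g}, (i) and (ii). If $m=1$, or if $m\ge5$ and $d=1$, then $g=1$ throughout, and \eqref{g} gives the claim.

Let $m=3$. Then $g\le2$, so the path cannot pass depth $\frac12$. Before that depth $-dT/d\sigma=g$, which forces $g=2$ throughout.

Let $m\ge9$ and $d=2$. Then $g\le4$ after $\sigma_0$, and $-dT/d\sigma=g/4$. So the path passes the depth $(m-3)/4\in\frac12\Z$. Hence $g=4$ before this depth and $g=1$ after it, which gives the claim.

In the last two cases we translate $z$ so that $\ell_0=z^2-2\epsilon$ with $\epsilon$ a unit.

Let $(m,d)=(7,2)$. The group $H_{5/4}$ is given by
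\[
g_{11}\equiv1\ (4),\qquad g_{21}\equiv0\ (2),\qquad g_{12}+2\epsilon g_{21}\equiv0\ (8).
\]
For $J$ the three moduli are $4,4,16$, and for $J'$ they are $4,4,32$. For $\sigma<\frac54$ the group $G_{5/4}$ contains an element with $g_{12}+2\epsilon g_{21}\equiv8\ (16)$. Its trace is $\equiv2\ (4)$, so its square lies in $J\setminus J'$. Thus $T\ge\frac54$ for $\sigma<\frac54$.

Before depth $1$ we have $-dT/d\sigma=g/4\le2$. Suppose that $g<8$ somewhere there. Then $T>\frac32$ at depth $1$, and afterwards $g=1$ and $-dT/d\sigma\le1$. The path would pass depth $\frac54$, contrary to (ii). So $g=8$ up to depth $1$, where $T=\frac32$. After that $-dT/d\sigma=g$, and $T\ge\frac54$ forces $g=1$.

Let $(m,d)=(5,2)$. Here $-1\in H_1\setminus J$, so $H_1/J'$ is a Klein four-group. Let $J_1,J_2$ be the two intermediate groups other than $J$. They are normalized by $H_{3/4}$, because $J$ and $J'$ are and $-1$ is central. On edges with $\sigma<1<T$, the genus $g$ is also the genus in $D_\infty/J'$. It is the sum of the genera in $D_\infty/J_1$ and $D_\infty/J_2$. These are equal by \eqref{different} and \eqref{slope}, so $g$ is even there.

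Before depth $\frac34$ we have $-dT/d\sigma=g/2\le2$. If $g<4$ somewhere there, then just after depth $\frac34$ we would have $T>1$ and $g=1$, which is excluded. So $g=4$ up to depth $\frac34$, where $T=1$.

In each special direction after that depth, $G_1$ equals one of the groups $J_i$, and only the corresponding quotient has positive genus. Both quotients had genus $2$, so both groups occur. By normality they occur over different directions of the $w$-line. Hence there are four special directions, each with $g=1$, and \eqref{g} gives the claim.
\end{proof}

\begin{para}\emph{The contribution of the special branches.} On these branches we now define $\nu$ and $\sn$ as functions of $\sigma$ by \eqref{nu}. By lemma \ref{special} we have $T=m/2-\nu$, and $\nu$ runs from $m/4$ to $\min(m/3,(m+d)/4)$. In this range
\[
2^{2n}P_T=2^{(3m+1)/2-\fl{2\nu}},\qquad df/d\sigma=P_\sigma-\sn P_T .
\]
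An edge of degree $\deg$ over the $w$-line has energy $\deg\cdot(df/d\sigma)^2d\sigma$ and satisfies $2g=\sn P_T\deg$. By (i), the sum of $\sn P_T\deg$ over the edges of a given depth is constant. It equals its value on the edges over $\mathcal R$ which arrive at $\nu=m/4$.

So, in the normalization of lemma \ref{degree}, the special branches have weight $2^{\fl{2\nu}}/\sn$ for each $d$, as the branches of $\mathcal R$ do. Their contribution to the energy of $2^{2n}f$ is
\[
\sum_{d=1}^2\int_{m/4}^{\min(m/3,\,(m+d)/4)}2^{\fl{2\nu}}\Big(2^{(3m+1)/2-\fl{2\nu}}-\frac{2^{\fl{4\sigma}+2}}{\sn}\Big)^2d\nu .
\]
This is $\frac23$ for $m=1$ and $144$ for $m=3$. For $m\ge5$ the term $d=1$ is $2^{(5m-5)/2}$. The term $d=2$ is $3136+\frac{1024}3$ for $m=5$, it is $115200+16384$ for $m=7$, and it is $57\cdot2^{(5m-13)/2}$ for $m\ge9$. The total is $Z_m$ in every case. Together with \ref{rootpart}, this proves \eqref{Rtwo}.
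\end{para}

\end{document}
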